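# The drift of every continuous semimartingale can be hidden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yor asked whether a Brownian motion with constant drift has a stochastic integral that is a Brownian motion in its own filtration. The known positive answer rests on pathwise uniqueness for the perturbed Tanaka equation. We prove that the answer is positive for every continuous semimartingale with quadratic variation $t$, without any assumption on the drift. One integrand can even serve finitely many drifts at once. This yields a necessary and sufficient condition for a continuous semimartingale to have a Brownian motion among its stochastic integrals.

## 1. Introduction

Let $S$ be a real continuous semimartingale with $S_0=0$ and $\langle S\rangle_t=t$. Thus $S=B+A$, where $B$ is a Brownian motion and $A$ has locally finite variation. We say that a predictable process $H$ *hides the drift* of $S$ if $H\cdot S=\int H\,dS$ has the law of Brownian motion. This forces $|H_t|=1$ for almost all $t$. So an absolutely continuous drift is never removed; it only becomes invisible to an observer of $H\cdot S$.

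**Theorem 1.** *The drift of $S$ is hidden by a $\{-1,0,1\}$-valued process $H$ that is predictable in the natural filtration of $S$. If $A$ is absolutely continuous, then $H$ can be chosen with values $\pm1$.*

Our proof gives more. Let $\mathbb W$ be Wiener measure on $C([0,\infty),\mathbb R^d)$. Call a probability measure on this space a *drifted Wiener law* if the coordinate process $S$ is a semimartingale with $S_0=0$ and $\langle S^i,S^j\rangle_t=\delta_{ij}t$. Filtrations are augmented in the usual way throughout, and a *sign* is a predictable process with values $\pm1$.

**Theorem 2.** *Let $Q_1,\dots,Q_m$ be drifted Wiener laws. There is a single $\{-1,0,1\}$-valued predictable process $H$ such that $H\cdot S$ has law $\mathbb W$ under every $Q_i$.*

The problem is due to Yor, who posed it for $A_t=\mu t$. Rásonyi, Schachermayer and Warnung [10] hid a specially constructed drift, which can be taken uniformly close to a given constant. Prokaj, Rásonyi and Schachermayer [8] hid the constant drift with an integrand adapted to a larger filtration. Prokaj's theorem on the perturbed Tanaka equation [7] was motivated by removing this enlargement, which Prokaj and Schachermayer did in [9]. As far as we know, no result for general drifts was available, even for bounded ones. Our proof does not use [7].

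Theorem 1 settles the question for arbitrary continuous semimartingales.

**Corollary 3.** *Let $S=M+A$ be the canonical decomposition of a real continuous semimartingale. Let $v$ and $\mu$ be the densities of the absolutely continuous parts of $\langle M\rangle$ and $A$. Some stochastic integral $H\cdot S$ has the law of Brownian motion if and only if, almost surely,*
$$v_t>0\ \text{ for almost all }t,\qquad \int_0^t|\mu_s|\,v_s^{-1/2}\,ds<\infty\ \text{ for all }t.$$

Theorem 2 is the combination of two results. The first makes the law absolutely continuous. The second makes it exactly equal to $\mathbb W$.

**Theorem 4.** *Let $S_t=B_t+\int_0^t\mu_s\,ds$, where $B$ is a $d$-dimensional Brownian motion in a filtration $(\mathcal F_t)$ and $\mu$ is predictable and locally integrable in time. For every $\varepsilon>0$ there is a sign $K$ such that the law of $K\cdot S$ has relative entropy at most $\varepsilon$ with respect to $\mathbb W$.*

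**Theorem 5.** *Let $F^1,\dots,F^m$ be integrable functionals of a $d$-dimensional Brownian motion $B$. There is a sign $H$ in the natural filtration of $B$ such that*
$$\mathbf E(F^i\mid H\cdot B)=\mathbf E F^i,\qquad i=1,\dots,m.$$

Taking indicators gives the following.

**Corollary 6.** *Every finitely valued functional of $B$ is independent of some Brownian motion $H\cdot B$, where $H$ is a sign.*

Ling [6] recently proved that the Lévy transformation $B\mapsto\operatorname{sgn}(B)\cdot B$ is exact. Its iterates therefore achieve the conclusion of Theorem 5 asymptotically. Theorem 5 achieves it exactly and in one step, with a sign that depends on the functionals.

Two ideas are taken from [8, 10]: cancelling a drift with a concealed random sign, and obtaining concealed randomness from the excursion signs that the Lévy transformation discards. The proof of Theorem 4 uses a regress towards time zero, as in Tsirelson's example [12]. The scheme of exact correction outside a small set resembles Alberti's Lusin-type theorem [1], and Theorem 5 is analogous to the purification theorem of [2].

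Section 3 shows that "finitely many" cannot be replaced by "countably many", and that signs do not suffice when the bracket is random. One natural question remains open here. Is there a single sign that hides every constant drift $\mu t$, $\mu\in\mathbb R$? Equivalently, can $H\cdot B$ be independent of $B_t$ for each fixed $t$?

## 2. Proofs

We begin by deriving the first three statements from Theorems 4 and 5.

*Proof of Theorems 1 and 2.* Put $Q=\frac1m\sum_iQ_i$. This is again a drifted Wiener law: realize it with the index $i$ known at time zero, and apply Stricker's theorem. Write $S=B+A$ under $Q$.

Let $C_t$ be $t$ plus the total variation of $A$ on $[0,t]$, and write $dt=c_t\,dC_t$ with $c$ predictable. The predictable set $\Gamma=\{c=0\}$ has Lebesgue-null sections, and $dA$ is absolutely continuous off $\Gamma$. Hence Theorem 4 applies to $1_{\Gamma^c}\cdot S$. It gives a sign $K$ such that $X=(K1_{\Gamma^c})\cdot S$ has an absolutely continuous law under $Q$.

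Since $Q_i\ll Q$, the law of $X$ under $Q_i$ has a density $F^i$ with respect to $\mathbb W$. Let $H'$ be the sign given by Theorem 5 for these densities, regarded as a predictable functional of the path. Put $H=H'(X)K1_{\Gamma^c}$. Stochastic integrals are unaffected by absolutely continuous changes of measure. So for bounded measurable $G$,
$$\mathbf E_{Q_i}G(H\cdot S)=\mathbf E_{\mathbb W}\big[F^i\,G(H'\cdot B)\big]=\mathbf E_{\mathbb W}G.$$
This proves Theorem 2. Theorem 1 is the case $m=d=1$. If $A$ is absolutely continuous, we may set $H=1$ on $\Gamma$ without changing the integral. ∎

*Proof of Corollary 3.* If $H\cdot S$ has the law of Brownian motion, its quadratic variation is $t$, so $H^2v=1$ almost everywhere. The integral condition then follows from $\int_0^t|H|\,|dA|<\infty$.

Conversely, define $\Gamma$ as above, with $\langle M\rangle$ added to $C$. The two conditions ensure that $(1_{\Gamma^c}1_{\{v>0\}}v^{-1/2})\cdot S$ is a well-defined semimartingale with bracket $t$. Apply Theorem 1 to it. ∎

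### 2.1. Outline of the proofs of Theorems 4 and 5

A bounded drift becomes almost invisible when it is multiplied by many independent concealed coins, one for each short time interval. For Theorem 4 we split the drift into bounded layers and give each layer its own coins. The coins of layer $k$ are read from $B$ near time $2^{-k}$, where they are concealed by the deeper layers. The information that the output carries about these coins is bounded independently of their number. So the information about a typical coin is small.

For Theorem 5, write $F=\mathbf EF+\int\varphi\,dB$. We must make the conditional mean of $H\varphi$, given $H\cdot B$, vanish. Concealed coins make it small. To remove the error, we reserve concealed events of probabilities $1/2,1/4,\dots$. On the $n$th event the coins are biased slightly, so as to cancel the error left by the earlier events. The new error is quadratic in the bias, and the resulting series cancels exactly outside a small set of pairs $(t,\omega)$.

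We cover this small set by predictable rectangles and repeat the construction in each of them. Almost every $(t,\omega)$ is affected only finitely many times. The limit is therefore again a sign, adapted to $B$.

Below, $|\cdot|$ is the Euclidean norm, also for matrices, and $\|u\|^2=\mathbf E\int|u_t|^2dt$.

### 2.2. Details of the proof of Theorem 4

Let $Y$ be a continuous process and $V$ a finitely valued random variable. Write $D(Y|V)$ for the mean relative entropy, with respect to $\mathbb W$, of the conditional law of $Y$ given $V$. The notation $\mathbf E(u\mid V,Y)$ means that each $u_t$ is conditioned on $V$ and the whole path of $Y$.

**Lemma 7.** (a) *Suppose that $Y=W+\int u\,ds$, where $W$ is a Brownian motion in a filtration in which $V$ is known at time zero, and $u$ is predictable with $\|u\|<\infty$. Then*
$$D(Y|V)\le\tfrac12\|\mathbf E(u\mid V,Y)\|^2 .$$

(b) *Let $\sigma=(\sigma_1,\dots,\sigma_N)$ be independent fair $\pm1$ coins, and let $V$ take at most $v$ values. Then*
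$$\sum_i\mathbf E\big[\mathbf E(\sigma_i\mid V,Y)^2\big]\le 2D(Y|\sigma)+2\log v .$$

*Proof.* (a) In the filtration $\sigma(V)\vee\mathcal F^Y_t$, the process $Y$ is a Brownian motion plus a drift with density $\hat u_t=\mathbf E(u_t\mid V,\mathcal F^Y_t)$. The relative entropy of the law of a Brownian motion plus an adapted drift is at most half the expected energy of that drift [4, 5]. Apply this conditionally on $V$, and note that $\|\hat u\|\le\|\mathbf E(u\mid V,Y)\|$.

(b) Let $I$ denote mutual information. By Pinsker's inequality, the $i$th term on the left is at most $2I(\sigma_i;(V,Y))$. By the independence of the coins and the chain rule [3, Chapter 2],
$$\sum_iI(\sigma_i;(V,Y))\le I(\sigma;(V,Y))\le I(\sigma;Y)+\log v .$$
Finally, $D(Y|\sigma)$ is the sum of $I(\sigma;Y)$ and the relative entropy of the law of $Y$. So $I(\sigma;Y)\le D(Y|\sigma)$. ∎

*Proof of Theorem 4.* Assume $\varepsilon\le1$. For $t>0$ define the predictable *level*
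$$\ell_t=\min\{k\ge1:\ 2^{-k}<t\le k,\ |\mu_t|\le k\}.$$

*The sign.* Let $N_1,N_2,\dots$ be integers, to be chosen below. Divide $(2^{-k-1},2^{-k}]$ into $N_k$ equal parts, and let $\sigma^k_i$ be the sign of the increment of $B^1$ over the $i$th part. Divide $(0,k]$ into $N_k$ equal parts as well. Put $s^k_t=\sigma^k_i$ on the $i$th of these, and $s^k_t=0$ for $t>k$. Define
$$K_t=s^k_t\qquad\text{on }\{\ell_t=k\}.$$
Since $\ell_t=k$ implies $t>2^{-k}$, the process $K$ is a sign.

Conditioning on the sign of a Brownian increment is a Doob transform. It adds a drift on the corresponding interval only, of expected energy $2\log2$. Consequently, in the filtration enlarged at time zero by the vector $\sigma^k$, the process $B-\int\alpha^k\,ds$ is a Brownian motion, where
$$\|\alpha^k\|^2=2N_k\log2,\qquad \alpha^k=0\ \text{ outside }(2^{-k-1},2^{-k}].$$
In particular $\alpha^k=0$ on $\{\ell\le k\}$. Let $\sigma^0$ be constant and $\alpha^0=0$.

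*Choice of $N_k$.* Suppose that $N_1,\dots,N_{k-1}$ have been chosen. The processes
$$\gamma^{k,j}=1_{\{\ell=k\}}(\mu+\alpha^j),\qquad 0\le j<k,$$
are square integrable and vanish after time $k$. Approximate them by finite sums of the form $\sum x\,1_J(t)1_E(\omega)$, not necessarily adapted, so that
$$\|\gamma^{k,j}-\tilde\gamma^{k,j}\|\le\varepsilon2^{-k-1}.$$
Let $C_k$ bound all the $|\tilde\gamma^{k,j}|$. Let $V_k$ be a random variable with finitely many values, say $v_k$, that determines these approximations and $\sigma^1,\dots,\sigma^{k-1}$. Now take $N_k$ so large that
$$C_k^2\,\frac{k}{N_k}\Big((k^{3/2}+1)^2+2\log v_k\Big)\le(\varepsilon2^{-k-1})^2. \tag{1}$$

*The estimate.* Fix $n$. With a Brownian motion $W'$ independent of everything else, put
$$Y=Y^n=(K1_{\{\ell\le n\}})\cdot S+1_{\{\ell>n\}}\cdot W'.$$
We prove by downward induction on $k=n,\dots,1$ that
$$\|\mathbf E(s^k\gamma^{k,j}\mid V_k,Y)\|\le\varepsilon2^{-k}\qquad\text{for all }j<k. \tag{2}$$

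Let $0\le p\le n$, and suppose that (2) holds for $p<k\le n$. This hypothesis is empty when $p=n$. In the filtration enlarged by $\sigma^p$, the process $Y$ is a Brownian motion plus a drift with density
$$u=1_{\{\ell\le n\}}K(\mu+\alpha^p)=1_{\{\ell\le p\}}K\mu+\sum_{p<k\le n}s^k\gamma^{k,p}.$$
The first term has norm at most $p^{3/2}$. For $k>p$, the variable $V_k$ determines $\sigma^p$. Hence (2) and Lemma 7(a) give
$$D(Y|\sigma^p)\le\tfrac12(p^{3/2}+\varepsilon)^2. \tag{3}$$
If $p\ge1$, then Lemma 7(b), (3) and (1) yield $C_p\|\mathbf E(s^p\mid V_p,Y)\|\le\varepsilon2^{-p-1}$. Since $V_p$ determines $\tilde\gamma^{p,j}$, this proves (2) for $k=p$.

The induction ends with (3) for $p=0$: the law of $Y^n$ has relative entropy at most $\varepsilon^2/2$. By dominated convergence, $Y^n\to K\cdot S$ locally uniformly in probability. Relative entropy is weakly lower semicontinuous, and the theorem follows. ∎

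### 2.3. Details of the proof of Theorem 5

A *cell* $c=(I,\mathcal G,W,\varphi)$ consists of:

- a bounded interval $I=(a,b]$ and a $\sigma$-field $\mathcal G$;
- a $d$-dimensional Brownian motion $W$ on $[a,b]$, starting from zero and independent of $\mathcal G$;
- a process $\varphi$ on $I$ with values in a Euclidean space, predictable in the filtration $\mathcal G\vee\mathcal F^W_t$, with $\|\varphi\|<\infty$.

Signs of the cell are predictable in this filtration. For each sign $K$, the process $K\cdot W$ is a Brownian motion independent of $\mathcal G$.

We need to compare the effects of different signs on a common space. Equip $I\times\Omega\times C([a,b],\mathbb R^d)$ with the finite measure $\lambda=dt\otimes\mathbf P\otimes\mathbb W$. A *functional* is a function $g(t,\omega,x)$ on this space that is predictable in the filtration generated by $\mathcal G$ and the coordinate process $x$. If $X$ is a Brownian motion independent of $\mathcal G$, then $g\mapsto g(X)$ identifies functionals isometrically with $(\mathcal G\vee\mathcal F^X_t)$-predictable processes.

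For a sign $K$ and a square integrable predictable process $\gamma$, define the functional $\Pi_K\gamma$ by
$$\int\langle\Pi_K\gamma,g\rangle\,d\lambda=\mathbf E\int_I\langle K_t\gamma_t,\,g(K\cdot W)_t\rangle\,dt\qquad\text{for all functionals }g\in L^2(\lambda). \tag{4}$$
With $X=K\cdot W$, this says that $(\Pi_K\gamma)(X)_t=\mathbf E(K_t\gamma_t\mid\mathcal G\vee\mathcal F^X_t)$ for almost all $t$. The operator $\Pi_K$ is a linear contraction in $L^1$ and in $L^2$.

**Proposition 8.** *Every cell has a sign $H$ with $\Pi_H\varphi=0$.*

This will follow from a weaker statement.

**Lemma 9.** *For every cell and every $\varepsilon>0$ there is a sign $K$ with $\lambda(\Pi_K\varphi\ne0)<\varepsilon$.*

*Proof of Theorem 5 using Proposition 8.* Write
$$M^i_t=\mathbf E(F^i\mid\mathcal F^B_t)=\mathbf EF^i+\int_0^t\langle\varphi^i,dB\rangle,\qquad \varphi=(\varphi^1,\dots,\varphi^m),$$
and put $\tau_k=k\wedge\inf\{t:\int_0^t|\varphi|^2ds\ge k\}$. Apply Proposition 8 to the cell on $(0,k+1]$ with
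$$\mathcal G=\mathcal F^B_{\tau_k},\qquad W_u=B_{\tau_k+u}-B_{\tau_k},\qquad\text{and integrand }\ \varphi_{\tau_k+u}1_{\{u\le\tau_{k+1}-\tau_k\}}.$$
Call the resulting sign $H^k$. Put $H_t=H^k_{t-\tau_k}$ on $(\tau_k,\tau_{k+1}]$, and $\beta=H\cdot B$.

A bounded functional of $\beta$ has the form $G=\mathbf EG+\int\langle g(\beta),d\beta\rangle$. Therefore
$$\mathbf E\big[(M^i_{\tau_n}-\mathbf EF^i)\,G\big]=\sum_{k<n}\mathbf E\int_{\tau_k}^{\tau_{k+1}}\langle H_t\varphi^i_t,\,g(\beta)_t\rangle\,dt .$$
On $(\tau_k,\tau_{k+1}]$, the process $g(\beta)$ agrees with a square integrable functional of the $k$th cell evaluated at $H^k\cdot W$. So each term vanishes by (4). Let $n\to\infty$ and use $M^i_{\tau_n}\to F^i$ in $L^1$. ∎

*Proof of Proposition 8 using Lemma 9.* We build a countable tree of cells, with the given cell as generation $0$. Once generation $n$ is known, assign numbers $\varepsilon_c>0$ to its cells, with sum at most $2^{-n}$.

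For a cell $c=(I,\mathcal G,W,\varphi)$ of the tree, take a sign $K$ from Lemma 9. Put $X=K\cdot W$ and $\psi=(\Pi_K\varphi)(X)$. Since $\|\psi\|\le\|\varphi\|$, we can arrange that
$$(dt\otimes\mathbf P)(\psi\ne0)<\varepsilon_c,\qquad \mathbf E\int_I|\psi|\,dt<\varepsilon_c. \tag{5}$$
Predictable rectangles form a semiring that generates the predictable $\sigma$-field. Hence $\{\psi\ne0\}$ is covered by countably many disjoint rectangles
$$R_j=I_j\times A_j,\qquad I_j=(a_j,b_j]\subset I,\qquad A_j\in\mathcal G\vee\mathcal F^X_{a_j},$$
of total measure less than $\varepsilon_c$. The children of $c$ are the cells
$$c_j=\big(I_j,\ \mathcal G\vee\mathcal F^X_{a_j},\ X-X_{a_j},\ 1_{A_j}\psi\big).$$
The filtration of $c_j$ is $\mathcal G\vee\mathcal F^X_t$, $t\in[a_j,b_j]$.

Define signs for all cells simultaneously. Put $H^{c,0}=K$. Let $H^{c,n+1}$ equal $KH^{c_j,n}$ on $R_j$, and $K$ outside $\bigcup_jR_j$. By induction, the measure of $\{H^{c,n+1}\ne H^{c,n}\}$ is at most the sum of $\varepsilon_{c'}$ over the descendants $c'$ lying $n$ generations below $c$. These bounds are summable in $n$. So $H^{c,n}$ converges almost everywhere to a sign $H^c$, and
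$$H^c=KJ,\qquad J=H^{c_j}\ \text{on }R_j,\qquad J=1\ \text{elsewhere}.$$
The process $J$ is predictable in $\mathcal G\vee\mathcal F^X_t$.

Let $\Lambda(c)$ be the $L^1$ norm of $\Pi_{H^c}\varphi$. Put $\beta=H^c\cdot W=J\cdot X$, and let $g$ be a functional with $|g|\le1$. Both $J$ and $g(\beta)$ are adapted to $\mathcal G\vee\mathcal F^X_t$, so
$$\mathbf E\int_I\langle H^c\varphi,g(\beta)\rangle\,dt=\mathbf E\int_I\langle J\psi,g(\beta)\rangle\,dt=\sum_j\mathbf E\int_{I_j}\langle H^{c_j}1_{A_j}\psi,\,g(\beta)\rangle\,dt .$$
The path of $\beta$ up to $a_j$ is measurable with respect to the initial $\sigma$-field of $c_j$. On $A_j$, the increments of $\beta$ over $I_j$ are those of $H^{c_j}\cdot(X-X_{a_j})$. Thus the $j$th term is at most $\Lambda(c_j)$, and
$$\Lambda(c)\le\sum_j\Lambda(c_j).$$
By (5), the integrands of generation $n+1$ have total $L^1$ norm at most $2^{-n}$. Iterating the last inequality, we find that $\Lambda$ of the root is at most $2^{-n}$ for every $n$. So it is zero. ∎

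It remains to prove Lemma 9. A *cell with coins* is defined like a cell, with one addition: a sequence $\xi=(\xi_1,\xi_2,\dots)$ of independent fair $\pm1$ coins, independent of $\mathcal G$ and $W$. The integrand and the signs are now predictable in
$$\mathcal H_t=\mathcal G\vee\sigma(\xi)\vee\mathcal F^W_t .$$
Functionals still depend only on $\mathcal G$ and the path, and $\Pi_K$ is still defined by (4). In this sense the coins are concealed.

For a vector $y$, put $N(y)=yy^{\top}/|y|$, with $N(0)=0$. The map $N$ is Lipschitz, and $|N(y)|=|y|$. Define the matrix-valued functional
$$\Sigma[\varphi]_t=\mathbf E\big(N(\varphi_t)\mid\mathcal G\big).$$

**Lemma 10.** *In a cell with coins, let $\theta$ be a functional with values in the same space as $\varphi$, and suppose that $|\theta|\le\eta\le1$. For every $\delta>0$ there is a sign $K$ with*
$$\|\Pi_K\varphi-\Sigma[\varphi]\,\theta\|\le\eta^2\|\varphi\|+\delta .$$

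*Proof.* Both sides are continuous in $\varphi\in L^2$, and in $\theta$ under bounded convergence in measure, uniformly in $K$. So we may assume that $\varphi$ and $\theta$ are elementary predictable, and that $\varphi$ is adapted to
$$\mathcal H^r_t=\mathcal G\vee\sigma(\xi_1,\dots,\xi_r)\vee\mathcal F^W_t$$
for some $r$. Let $(t_i)$ refine the partitions of $\varphi$ and $\theta$. From $\xi_{r+1},\xi_{r+2},\dots$ construct independent variables $U_i$, uniform on $[-1,1]$. Define $K$ and $X=K\cdot W$ successively on the intervals $(t_i,t_{i+1}]$ by
$$q_t=\big\langle\theta(X)_t,\ \varphi_t/|\varphi_t|\big\rangle,\qquad K_t=\operatorname{sgn}(q_t-U_i),$$
with $q_t=0$ where $\varphi_t=0$. The recursion is well defined, because $q$ on this interval uses $X$ only up to $t_i$. Also $|q|\le\eta$.

Let $\gamma$ be constant on each $(t_i,t_{i+1}]$, with an $\mathcal H^r_{t_i}$-measurable value. The $\sigma$-field $\mathcal H^r_{t_i}\vee\sigma(U_j,\,j<i)$, the variable $U_i$, and the increments of $X$ after $t_i$ are independent. Averaging over $U_i$ gives
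$$(\Pi_K\gamma)(X)_t=\mathbf E(q_t\gamma_t\mid\mathcal G\vee\mathcal F^X_t). \tag{6}$$
In particular, $\|\Pi_K\gamma\|\le\eta\|\gamma\|$. Now fix any square integrable $\mathcal H^r$-predictable process $\gamma$. Approximating it by an elementary one, and refining $(t_i)$ accordingly, we obtain
$$\|\Pi_K\gamma\|\le\eta\|\gamma\|+\delta' \tag{7}$$
with $\delta'$ as small as we wish. This can be done for finitely many processes $\gamma$ at once.

Taking $\gamma=\varphi$ in (6) gives
$$(\Pi_K\varphi)(X)_t=\mathbf E\big(N(\varphi_t)\mid\mathcal G\vee\mathcal F^X_t\big)\,\theta(X)_t. \tag{8}$$
As $t$ varies, the entries of $N(\varphi_t)$ run through finitely many square integrable random variables $Z$. Represent each of them as
$$Z=\mathbf E(Z\mid\mathcal H^r_a)+\int\langle\gamma,dW\rangle,\qquad\|\gamma\|\le\|Z\|_{L^2},$$
with $\gamma$ predictable in $\mathcal H^r$. Recall that $X$ is independent of $\mathcal H_a$ and that $dW=K\,dX$. Testing against stochastic integrals with respect to $X$, we get
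$$\mathbf E(Z\mid\mathcal G\vee\mathcal F^X_b)-\mathbf E(Z\mid\mathcal G)=\int\langle(\Pi_K\gamma)(X),dX\rangle .$$
By (7), the $L^2$ norm of this variable is at most $\eta\|Z\|_{L^2}+\delta'$. The same bound holds with $\mathcal F^X_t$ in place of $\mathcal F^X_b$.

Sum the squares over the entries and integrate in $t$. For small $\delta'$, the matrix in (8) then differs from $\Sigma[\varphi]$ by at most $\eta\|\varphi\|+\delta$ in norm. Since $|\theta|\le\eta\le1$, the lemma follows. ∎

*Proof of Lemma 9.*

*Step 1: producing coins.* Choose $a'\in(a,b)$ with $a'-a<\varepsilon/4$. On $(a,a']$ put $K=\operatorname{sgn}(W^1)$, and let $X=K\cdot W$ there.

Enumerate the excursions of $W^1$ in $[a,a']$, including the unfinished one, by decreasing length, and let $\xi_i$ be their signs. These are independent fair coins, independent of $|W^1|$. Moreover, $X^1$ and $|W^1|$ generate the same filtration [11, Chapters VI and XII]. The other coordinates of $X$ form a Brownian motion independent of $\mathcal G$ and $W^1$.

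Hence $\xi$ is independent of $\mathcal G'=\mathcal G\vee\mathcal F^X_{a'}$, and $\mathcal G'\vee\sigma(\xi)=\mathcal G\vee\mathcal F^W_{a'}$. Thus $((a',b],\mathcal G',W-W_{a'},\varphi)$ is a cell with coins. It suffices to find a sign of this cell for which $\Pi_K\varphi$ vanishes outside a set of measure less than $3\varepsilon/4$. We work in this cell from now on.

*Step 2: reserving events.* Put $\Sigma=\Sigma[\varphi]$, and let $L=L(t,\omega)$ be its range. If $\pi$ is the orthogonal projection onto $L^\perp$, then
$$\mathbf E\big(|\pi\varphi|^2/|\varphi|\ \big|\ \mathcal G'\big)=\operatorname{tr}(\pi\Sigma\pi)=0 .$$
So $\varphi\in L$ almost everywhere. For every event $D\in\sigma(\xi)$ and every sign $K$, it follows that $\Pi_K(1_D\varphi)$ takes values in $L$, and that the range of $\Sigma[1_D\varphi]$ lies in $L$. Choose $\kappa>0$ such that, outside a set of measure less than $\varepsilon/4$, every nonzero eigenvalue of $\Sigma$ is at least $2\kappa$.

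For indices $r_1<r_2<\cdots$ put
$$C_0=\Omega,\qquad C_n=\{\xi_{r_1}=\dots=\xi_{r_n}=-1\},\qquad D_n=C_{n-1}\setminus C_n .$$
The events $D_n$ partition $\Omega$ up to a null set. Let $\Sigma'_n=2^n\Sigma[1_{C_n}\varphi]$ and $\Sigma_n=2^n\Sigma[1_{D_n}\varphi]$. Then $\Sigma'_0=\Sigma$, $\Sigma_n=2\Sigma'_{n-1}-\Sigma'_n$, and
$$\Sigma'_n-\Sigma'_{n-1}=-2^{n-1}\,\mathbf E\big(\xi_{r_n}1_{C_{n-1}}N(\varphi)\mid\mathcal G'\big).$$
By Bessel's inequality, the right side tends to zero in $L^2$ as $r_n\to\infty$. Choosing the $r_n$ successively, we can therefore make $\sum_n\|\Sigma'_n-\Sigma'_{n-1}\|$ arbitrarily small. In particular, we can arrange that $\sup_n|\Sigma_n-\Sigma|\le\kappa$ outside a set of measure less than $\varepsilon/4$.

We have obtained a predictable set $E_0$, whose complement has measure less than $\varepsilon/2$, with the following property. On $E_0$, every $\Sigma_n$ is invertible on $L$, and its inverse has operator norm at most $1/\kappa$.

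*Step 3: successive corrections.* Let $\eta_n=\eta\,8^{-n}$, where $\eta\in(0,1)$ will be small. Start with $\rho_0=0$. Given the $L$-valued functional $\rho_{n-1}$, put
$$E_n=E_{n-1}\cap\{|\rho_{n-1}|\le\kappa2^{-n}\eta_n\},\qquad\theta_n=-2^n1_{E_n}\Sigma_n^{-1}\rho_{n-1}.$$
Then $|\theta_n|\le\eta_n$, and $E_1=E_0$. Lemma 10, applied to $1_{D_n}\varphi$, gives a sign $K^n$ with
$$\|\Pi_{K^n}(1_{D_n}\varphi)-2^{-n}\Sigma_n\theta_n\|\le\eta_n^2(\|\varphi\|+1).$$
Define $\rho_n=\rho_{n-1}+\Pi_{K^n}(1_{D_n}\varphi)$, which is again $L$-valued. On $E_n$ we have $2^{-n}\Sigma_n\theta_n=-\rho_{n-1}$. Therefore
$$\|1_{E_n}\rho_n\|\le\eta_n^2(\|\varphi\|+1),$$
and Chebyshev's inequality yields
$$\lambda(E_n\setminus E_{n+1})\le\left(\frac{2^{n+1}\eta_n^2(\|\varphi\|+1)}{\kappa\,\eta_{n+1}}\right)^2=\left(\frac{16\,\eta\,(\|\varphi\|+1)}{\kappa\,4^{n}}\right)^2 .$$
Take $\eta$ so small that these bounds sum to less than $\varepsilon/4$. Then the complement of $E_\infty=\bigcap_nE_n$ has measure less than $3\varepsilon/4$, and $\rho_n\to0$ on $E_\infty$.

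Finally, put $K=K^n$ on $D_n$. The events $D_n$ belong to the initial $\sigma$-field of $\mathcal H$. So $K$ is a sign, and $K\cdot W=K^n\cdot W$ on $D_n$. By (4), $\Pi_K(1_{D_n}\varphi)=\Pi_{K^n}(1_{D_n}\varphi)$. Hence
$$\rho_n=\Pi_K(1_{D_1\cup\dots\cup D_n}\varphi)\longrightarrow\Pi_K\varphi\quad\text{in }L^2 .$$
Thus $\Pi_K\varphi=0$ almost everywhere on $E_\infty$. ∎

## 3. Examples, showing that the restrictions are needed

The first example shows that finiteness is essential in Theorem 2 and Corollary 6. We take $d=1$.

**Theorem 11.** (a) *There is a countable family of deterministic drifts with bounded densities that cannot be hidden simultaneously.*

(b) *There is a countably valued functional of $B$ that is not independent of $H\cdot B$ for any sign $H$.*

*Proof.* (a) Let $f_n$ run through the step functions on $[0,1]$ with rational values and rational jump times. Put
$$Z_n=\exp\Big(\int f_n\,dB-\tfrac12\int f_n^2\,ds\Big).$$
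Suppose that $\beta=H\cdot B$ has the law of Brownian motion under every measure $Z_n\mathbf P$. Then $\mathbf E(Z_n\mid\beta)=1$ for all $n$. The $Z_n$ span a dense subspace of $L^2(\mathcal F^B_1)$. So $\mathbf E(G\mid\beta)=\mathbf EG$ for every $G$ in this space, which is false for $G=\beta_1$.

(b) Let $A_1,A_2,\dots$ enumerate a countable algebra that generates $\mathcal F^B_1$ up to null sets. Put
$$\nu=\min\{n\ge1:B_{n+1}>B_n\},\qquad Z=(\nu,1_{A_\nu}).$$
The variable $\nu$ is independent of $\mathcal F^B_1$ and takes each positive integer value with positive probability. If $\beta=H\cdot B$ were independent of $Z$, then $\beta_1$ would be independent of $\{\nu=n\}\cap A_n$, and hence of $A_n$, for every $n$. It would then be independent of $\mathcal F^B_1$, a contradiction. ∎

In Corollary 3 the integrand first normalizes the volatility. This cannot be omitted, even if we only ask for a local martingale.

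**Theorem 12.** *Let $S$ solve $dS_t=(2+\tanh S_t)\,dB_t+dt$, with $S_0=0$. There is no sign $H$ in the filtration of $S$ for which $H\cdot S$ is a local martingale in its own filtration.*

*Proof.* The bracket of $H\cdot S$ is $\int_0^t(2+\tanh S_s)^2ds$, and it determines the path of $S$. So $H\cdot S$ and $S$ generate the same filtration. In that filtration, $H\cdot S$ has the nonzero drift $\int_0^tH_s\,ds$. ∎
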